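\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Generalized Hyperbolicity and Structural Stability\\
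in Hilbert Spaces and on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every generalized hyperbolic diffeomorphism of a Hilbert
space, in the uniform global $C^1$ category, is structurally stable.
This answers a question of Tikhomirov for Hilbert spaces. Nothing is
assumed about the regularity of the splitting, the dimensions of its
subspaces, or the rate of uniform continuity of the derivative. The
conjugacy and its inverse are H\"older continuous. We also prove a
converse: in a Hilbert space, generalized hyperbolicity, Lipschitz
shadowing, and absolute structural stability are equivalent. The
stability theorem holds as well for all generalized hyperbolic maps of
finite range on $\ell^p$ lattices, $1\le p\le\infty$, including
infinite products with saddles. Both cases rest on replacing the
discontinuous linear splitting by a Lipschitz nonlinear one, which in
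Hilbert spaces is obtained from reversible Markov chains. The estimates
we prove for the conjugacy can fail in a uniformly convex space.
Structural stability in arbitrary Banach spaces remains open.
\end{abstract}

\section{Introduction}

A $C^1$ diffeomorphism of a closed manifold is structurally stable
exactly when it satisfies Axiom~A and strong transversality
\cite{Robbin,Robinson,Mane}. Tikhomirov \cite{T1} introduced a
counterpart of these conditions for diffeomorphisms of Banach spaces,
called generalized hyperbolicity. It asks for a splitting into stable
and unstable subspaces at every point. The subspaces are invariant only
in the sense of inclusions and may jump from point to point, and the
map is in general not expansive.

In \cite[Theorem~2.3]{T2} he proved that such a map and any small
bounded Lipschitz perturbation of it are semiconjugate in both
directions. He obtained a conjugacy for one family of examples, the
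infinite products of a scalar Morse--Smale map on $\ell^p(\Zz)$
\cite[Theorem~2.9]{T2}. He asked whether generalized hyperbolicity
always implies structural stability, proposed products of planar maps
with saddles as a test, and asked about the converse
\cite[Section~2.7]{T2}.

Our main result answers the first question in every Hilbert space
(Theorem~\ref{thm:hilbert}). If $f$ is generalized hyperbolic and
$\Delta$ is small in the uniform and Lipschitz norms, then there is a
homeomorphism $H$ with
\[
 (f+\Delta)\circ H=H\circ f,\qquad
 \|H^{\pm1}-\Id\|_\infty\le M\|\Delta\|_\infty ,
\]
and $H^{\pm1}-\Id$ are H\"older continuous. Stability with this linear
bound is called absolute. We show that in a Hilbert space it is
equivalent to generalized hyperbolicity, and so is Lipschitz shadowing
(Theorem~\ref{thm:converse}). Thus the classical characterizations of
Axiom~A with strong transversality by these two properties extend to
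Hilbert spaces.

We prove the same stability theorem on $\ell^p$ lattices,
$1\le p\le\infty$, for every generalized hyperbolic map of finite range
(Theorem~\ref{thm:lattice}). The unperturbed map may couple neighboring
sites with any strength. This contains the product theorem of
\cite{T2}, removes its $C^2$ hypothesis, and settles the proposed test
case.

The obstacle to invertibility is a lack of uniformity. Continuous
selection gives approximate splittings that are locally Lipschitz, but
in infinite dimensions their Lipschitz constants can be unbounded along
a single trajectory. We obtain uniform constants by letting the stable
and unstable components of a vector depend on that vector nonlinearly.
In any Banach space, such nonlinear splittings give a conjugacy through
one system of equations that can be solved from either side
(Theorem~\ref{thm:criterion}). In a Hilbert space their existence is a
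convex problem, and its dual is an inequality for reversible Markov
chains.

We do not settle the question for arbitrary Banach spaces.
Theorem~\ref{thm:example} shows that the conclusion of our main
theorem, in its full strength, is false in some uniformly convex space.

Section~\ref{sec:setting} contains the definitions, the statements, and
an outline of the proofs. Section~\ref{sec:conjugacy} constructs the
conjugacy. Nonlinear splittings are built in Section~\ref{sec:hilbert}
for Hilbert spaces and in Section~\ref{sec:lattice} for lattices.
Section~\ref{sec:converse} proves the converse, and
Section~\ref{sec:example} gives the example.

\subsection{Context and related directions}

\textbf{Classical stability and shadowing.}
Robbin \cite{Robbin} obtained injectivity of a semiconjugacy from a
Lipschitz estimate in the metric $\sup_n|f^n(x)-f^n(x')|$, and our
conjugacies satisfy such an estimate. On closed manifolds, absolute
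stability was studied and characterized by Guckenheimer, Franks, and
Ma\~n\'e \cite{Guckenheimer,Franks,ManeAbs}. Lipschitz shadowing was
characterized by Pilyugin and Tikhomirov \cite{PT}, whose linearization
argument we use in Section~\ref{sec:converse}.

\textbf{Nonlinear generalized hyperbolicity.}
Besides the product theorem, a conjugacy was known when the splitting
is uniformly continuous and $E^s_x\oplus Df(x)^{-1}E^u_{f(x)}$ does not
depend on $x$ \cite[Theorem~16]{T1}. More recently, Tikhomirov
\cite{T3} characterized structurally stable endomorphisms of closed
manifolds. There, finitely many reference solvers are glued by a
Lipschitz partition of unity. We use that device in
Section~\ref{sec:lattice}, one lattice site at a time. The principle of
normalizing both semiconjugacies by the same approximate Green operator
also appears in \cite{T2,T3}.

\textbf{Linear dynamics.}
Generalized hyperbolic operators \cite{BCDMP,CGP} are structurally
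stable \cite{BM}. Messaoudi, Tofanin Neto, Saavedra, and Tsokanos
\cite{MTST} showed that the projection in the definition can be
replaced by any bounded operator with the same exponential estimates.
They deduced that shadowing and strong Lipschitz structural stability
are equivalent for invertible operators on Hilbert spaces. Pituk
\cite{Pituk} proved that shadowing implies generalized hyperbolicity
for invertible operators on separable complex Hilbert spaces. This
implication fails in general Banach spaces \cite{MTST,Pituk}.
Theorem~\ref{thm:converse} extends these Hilbert-space results to
nonlinear maps. Dragi\v{c}evi\'c and Pituk \cite{DP} describe shadowing
for sequences of operators by continuous homogeneous Green families;
the exponential weights in Section~\ref{sec:lattice} are used as in
their proof.

\textbf{Lipschitz extension.}
The passage from a Lipschitz problem to reversible Markov chains is due
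to Ball \cite{Ball}. We combine it with the forward--backward
martingale decomposition of Lyons and Zheng \cite{LZ}, in the discrete
form of Naor, Peres, Schramm, and Sheffield \cite{NPSS}, and with a
martingale averaging argument like that of Mendel and Naor \cite{MN}.
The additional feature here is a pair of norms that vary with the
point. The estimate must not depend on how far these norms are from the
original one.

\section{Setting and statements of the results}
\label{sec:setting}

\subsection{Generalized hyperbolicity and stability}

All spaces are real and nonzero. Following \cite{T1,T2}, let
$\DUC(\Bb)$ be the class of $C^1$ diffeomorphisms $f$ of a Banach space
$\Bb$ such that $Df$ is uniformly continuous and
$\|Df(x)\|,\|Df(x)^{-1}\|\le R$ for some $R\ge1$ and all $x$. Then
$x\mapsto Df^j(x)$ is uniformly continuous for each $j\in\Zz$. We write
$\|f-g\|_{C^1}=\|f-g\|_\infty+\sup_x\|Df(x)-Dg(x)\|$.

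\begin{defin}[\cite{T1}]
A map $f\in\DUC(\Bb)$ is \emph{generalized hyperbolic} if there are
$C\ge1$, $\lambda\in(0,1)$ and splittings $\Bb=E^s_x\oplus E^u_x$ such
that, for all $x\in\Bb$ and $n\ge0$:
\begin{enumerate}[label=\textup{(GH\arabic*)},leftmargin=16mm]
\item the projections $P_x,Q_x$ onto $E^s_x,E^u_x$ have norm at most $C$;
\item $Df(x)E^s_x\subseteq E^s_{f(x)}$ and
      $Df(x)^{-1}E^u_{f(x)}\subseteq E^u_x$;
\item $\|Df^n(x)|_{E^s_x}\|\le C\lambda^n$ and
      $\|Df^{-n}(x)|_{E^u_x}\|\le C\lambda^n$.
\end{enumerate}
The dependence of the splitting on $x$ is arbitrary.
\end{defin}

As in \cite{T2}, $f$ is \emph{structurally stable} if, for each
$\varepsilon>0$, every $g\in\DUC(\Bb)$ with $\|f-g\|_{C^1}$ small
enough admits a homeomorphism $H$ with $g\circ H=H\circ f$ and
$\|H-\Id\|_\infty<\varepsilon$. It is \emph{absolutely structurally
stable} if $H$ can be chosen with $\|H-\Id\|_\infty\le M\|f-g\|_\infty$,
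where $M$ does not depend on $g$. We shall prove a property that
implies both. Put
$d_f(x,x')=\sup_{n\in\Zz}|f^n(x)-f^n(x')|\in[0,\infty]$.

\begin{defin}
A map $f\in\DUC(\Bb)$ is \emph{Robbin stable} if there are $M,d_0>0$
and $\alpha\in(0,1)$ with the following property. Whenever
$\|\Delta\|_\infty\le d_0$ and $\Lip(\Delta)\le d_0$, the map
$g=f+\Delta$ is a homeomorphism, and there are mutually inverse
homeomorphisms $H=\Id+h$, $K=\Id+k$ with $g\circ H=H\circ f$ and
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=13mm]
\item $\|h\|_\infty,\|k\|_\infty\le M\|\Delta\|_\infty$;
\item $h$ and $k$ are $\alpha$-H\"older on $\Bb$;
\item $|h(x)-h(x')|\le\frac12d_f(x,x')$ and
      $|k(y)-k(y')|\le\frac12d_g(y,y')$.
\end{enumerate}
\end{defin}

\subsection{Hilbert spaces}

Let $\Hh$ be a Hilbert space, not necessarily separable.

\begin{thm}[Structural stability]
\label{thm:hilbert}
Every generalized hyperbolic $f\in\DUC(\Hh)$ is Robbin stable. In
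particular, it is structurally stable.
\end{thm}

A sequence $(y_n)_{n\in\Zz}$ is a \emph{$d$-pseudotrajectory} of $f$ if
$|y_{n+1}-f(y_n)|\le d$ for all $n$. The map $f$ has \emph{Lipschitz
shadowing} if there is $M$ such that, for all small $d>0$, each
$d$-pseudotrajectory satisfies $\sup_n|y_n-f^n(x)|\le Md$ for some $x$.

\begin{thm}[Characterization]
\label{thm:converse}
For $f\in\DUC(\Hh)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is generalized hyperbolic;
\item $f$ is Robbin stable;
\item $f$ is absolutely structurally stable;
\item $f$ has Lipschitz shadowing.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(iv) holds in every Banach space
\cite[Theorem~11]{T1}. It is the only dynamical result that we use
without proof.

\subsection{Lattice maps of finite range}

Let $\Lambda=\Zz^\nu\times\{1,\dots,m\}$. For $i,i'\in\Lambda$, let
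$|i-i'|$ be the supremum distance between their $\Zz^\nu$ components. A
map $f$ of $\ell^p(\Lambda)$ has \emph{finite range} if, for some $b$,
each coordinate $f(x)_i$ depends only on the $x_{i'}$ with
$|i-i'|\le b$.

\begin{thm}
\label{thm:lattice}
Let $1\le p\le\infty$. Every generalized hyperbolic
$f\in\DUC(\ell^p(\Lambda))$ of finite range is Robbin stable.
\end{thm}

The perturbation $\Delta$ need not have finite range.

\begin{corr}
Let $a\in\DUC(\Rr^m)$ be generalized hyperbolic, with $a(0)=0$. Then
the product $f(x)_j=a(x_j)$ on $\ell^p(\Zz^\nu;\Rr^m)$ is Robbin stable
for every $p\in[1,\infty]$.
\end{corr}

\begin{proof}
The derivative of $f$ is block diagonal. Hence $f$ belongs to $\DUC$,
and the coordinatewise splitting satisfies (GH1)--(GH3). The range of
$f$ is zero.
\end{proof}

\subsection{Nonlinear splittings in Banach spaces}

Write $B_\rho$ for the closed ball of radius $\rho$ about the origin.

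\begin{defin}
\label{def:NS}
A map $f\in\DUC(\Bb)$ \emph{admits nonlinear splittings} if there are
$C_1\ge1$ and $\mu\in(0,1)$ with the following property. For all
$N\ge1$ and $\eta>0$ there are $\rho>0$ and maps
$\Pi^s,\Pi^u:\Bb\times B_\rho\to\Bb$ such that
$\Pi^s(x,w)+\Pi^u(x,w)=w$, $\Pi^s(x,0)=0$, and, for $0\le j\le N$,
\begin{align}
 |Df^j(x)(\Pi^s(x,w)-\Pi^s(x,w'))|&\le C_1\mu^j|w-w'|,\label{eq:NSs}\\
 |Df^{-j}(x)(\Pi^u(x,w)-\Pi^u(x,w'))|&\le C_1\mu^j|w-w'|,\label{eq:NSu}\\
 |\Pi^s(x,w)-\Pi^s(x',w)|&\le\eta|x-x'|.\label{eq:NSx}
\end{align}
\end{defin}

\begin{thm}
\label{thm:criterion}
In any Banach space, a map $f\in\DUC(\Bb)$ that admits nonlinear
splittings is Robbin stable.
\end{thm}

\begin{remark}
If $f$ is generalized hyperbolic and $x\mapsto P_x$ is Lipschitz, one
can take $\Pi^s(x,w)=P_xw$ with $\rho$ small. So for Lipschitz
splittings the compatibility hypothesis of \cite[Theorem~16]{T1} is
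unnecessary.
\end{remark}

Theorem~\ref{thm:hilbert}, as stated, does not extend to all Banach
spaces.

\begin{thm}
\label{thm:example}
There is a generalized hyperbolic $f\in\DUC(\Bb)$ on a uniformly convex
space $\Bb$ that is not Robbin stable. More precisely, there is a unit
vector $e$ such that, for every $M$ and all small $d>0$, no solution of
$(f-2de)\circ(\Id+h)=(\Id+h)\circ f$ with $\|h\|_\infty\le Md$ is
Lipschitz with respect to $d_f$.
\end{thm}

\subsection{Scheme of the proofs}

\noindent\textbf{1. One system for both directions.}
A nonlinear splitting gives a truncated nonlinear Green operator
$\Sigma$. We pair a trajectory $\bx$ of $f$ with a trajectory $\by$ of
$g$ when $\by=\bx+\Sigma(\bx,\bw)$ for a small sequence $\bw$. Given
either trajectory, the other is found by a contraction. Uniqueness
makes the two resulting maps inverse to each other.

\medskip
\noindent\textbf{2. Splittings in Hilbert spaces.}
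The estimates \eqref{eq:NSs} and \eqref{eq:NSu} are Lipschitz
conditions in two families of Hilbert norms. By convex separation it
suffices to satisfy them on average along a reversible Markov chain. We
run the chain long enough to smooth out the discontinuous splitting,
but not so long that the norms change much along a typical path.

\medskip
\noindent\textbf{3. Splittings on lattices.}
Each column of the Green operator can be chosen to decay exponentially
in space and time. After truncation it depends on a bounded number of
matrix entries, so a finite partition of unity suffices for that column.

\medskip
\noindent\textbf{4. The converse.}
Absolute stability and Lipschitz shadowing both force uniform expansion
of covectors in at least one time direction. A quadratic form then
yields a family of strict contractions, and their square summable
solutions define the splitting.

\subsection{Future research}

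Whether generalized hyperbolicity implies structural stability in every
Banach space is still open. We do not claim that the map in
Theorem~\ref{thm:example} is structurally unstable. That theorem shows
only that a general proof cannot give (S1) and (S3) together. We also
leave open whether, in a Hilbert space, structural stability without
the linear bound implies generalized hyperbolicity. That would be an
infinite-dimensional version of Ma\~n\'e's theorem \cite{Mane}.

\section{Conjugacies from nonlinear splittings}
\label{sec:conjugacy}

Let $C_1,\mu$ be as in Definition~\ref{def:NS}. Put
\[
 L=1+\frac{2C_1}{1-\mu},\qquad \varepsilon=\frac1{32L},
\]
and fix $N$ with $2C_1\mu^N\le1/16$. Take $\Pi^s,\Pi^u$ for this $N$
and a small $\eta$. The radius $\rho$ can be decreased freely. In this
section $o(1)$ denotes a quantity that tends to zero as
$\eta,\rho\to0$, uniformly in all points, sequences, and indices. Note
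that $|\Pi^{s}|,|\Pi^u|\le C_1\rho$.

\subsection{A nonlinear Green operator}

For $x\in\Bb$ and $w\in B_\rho$ define
\[
 \gamma_j(x,w)=
 \begin{cases}
 f^j(x+\Pi^s(x,w))-f^j(x),&0\le j<N,\\
 f^j(x-\Pi^u(x,w))-f^j(x),&-N\le j<0.
 \end{cases}
\]
Call a pair of sequences $(\bx,\bw)$ \emph{admissible} if $\bx$ is a
$\delta$-pseudotrajectory of $f$, where $\delta=(1+4L(1+R))\rho$, and
$|w_n|\le\rho$ for all $n$. For such a pair put
\begin{align*}
 \Sigma_n(\bx,\bw)&=\sum_{j=-N}^{N-1}\gamma_j(x_{n-j},w_{n-j}),\\
 \mathcal R_n(\bx,\bw)&=\Sigma_n-\bigl(f(x_{n-1}+\Sigma_{n-1})-f(x_{n-1})\bigr)-w_n .
\end{align*}
Both vanish at $\bw=0$. If $\by=\bx+\Sigma(\bx,\bw)$, then
\begin{equation}
\label{eq:defect}
 y_n-f(y_{n-1})=x_n-f(x_{n-1})+w_n+\mathcal R_n(\bx,\bw).
\end{equation}
For a sequence $\mathbf a$, write $[\mathbf a]_n=\max_{|l-n|\le N}|a_l|$.

\begin{lem}
\label{lem:green}
If $\eta$ and $\rho$ are small enough, then all admissible pairs satisfy
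\begin{align*}
 |\Sigma_n(\bx,\bw)-\Sigma_n(\bx',\bw')|&\le L[\bw-\bw']_n+\varepsilon[\bx-\bx']_n,\\
 |\mathcal R_n(\bx,\bw)-\mathcal R_n(\bx',\bw')|&\le\tfrac18[\bw-\bw']_n+\varepsilon[\bx-\bx']_n.
\end{align*}
\end{lem}

\begin{proof}
Both $\Sigma_n$ and $\Sigma_{n-1}$ involve only indices within $N$ of
$n$. We vary $\bx$ and $\bw$ separately.

\emph{Variation of $\bx$.}
Let $r$ be a common modulus of continuity of $Df^j$, $|j|\le N$. The
expression $f^j(x+p)-f^j(x)$ is $r(|p|)$-Lipschitz in $x$ and
$R^N$-Lipschitz in $p$. By \eqref{eq:NSx}, $\gamma_j(\cdot,w)$ has
Lipschitz constant at most $r(C_1\rho)+R^N\eta=o(1)$. So $\Sigma_n$ and
$\Sigma_{n-1}$ change by at most $o(1)[\bx-\bx']_n$. Since
$|\Sigma_{n-1}|=o(1)$, the same two bounds with $j=1$ give this
estimate for $\mathcal R_n$.

\emph{Variation of $\bw$.}
Put $p_l=\Pi^s(x_l,w_l)-\Pi^s(x_l,w_l')$ and $q_l=w_l-w_l'-p_l$. Write
$\approx$ for equality up to an error $o(1)[\bw-\bw']_n$, and
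$\partial$ for the value at $\bw$ minus the value at $\bw'$. Uniform
continuity of the derivatives gives
\begin{equation}
\label{eq:dSigma}
 \partial\Sigma_n\approx\sum_{j=0}^{N-1}Df^j(x_{n-j})p_{n-j}
 -\sum_{j=1}^{N}Df^{-j}(x_{n+j})q_{n+j},
\end{equation}
and likewise for $\partial\Sigma_{n-1}$. By \eqref{eq:NSs} and
\eqref{eq:NSu}, each has norm at most $L[\bw-\bw']_n$.

Since $\bx$ is a $\delta$-pseudotrajectory,
$|x_{l+j}-f^j(x_l)|=o(1)$ for $|j|\le N$. Hence
$Df(x_{l+j})Df^j(x_l)=Df^{j+1}(x_l)+o(1)$, and
\[
 Df(x_{n-1})\partial\Sigma_{n-1}\approx\sum_{j=1}^{N}Df^j(x_{n-j})p_{n-j}
 -\sum_{j=0}^{N-1}Df^{-j}(x_{n+j})q_{n+j}.
\]
Subtracting this from \eqref{eq:dSigma}, we obtain
\begin{align*}
 \partial\mathcal R_n
 &\approx\partial\Sigma_n-Df(x_{n-1})\partial\Sigma_{n-1}-(p_n+q_n)\\
 &\approx-Df^N(x_{n-N})p_{n-N}-Df^{-N}(x_{n+N})q_{n+N}.
\end{align*}
The last expression has norm at most
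$2C_1\mu^N[\bw-\bw']_n\le\frac1{16}[\bw-\bw']_n$.
\end{proof}

\subsection{The conjugacy}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $\eta,\rho$ as in Lemma~\ref{lem:green}. Let
$d_0=\min\{\varepsilon,\rho/2,1/(2R)\}$ and $M=8L$. Since
$\Lip(\Delta\circ f^{-1})\le1/2$, the map
$g=(\Id+\Delta\circ f^{-1})\circ f$ is a homeomorphism, and
$\Lip(g^{\pm1})\le2R$. Consider the system
\begin{equation}
\label{eq:system}
 y_n-x_n=\Sigma_n(\bx,\bw),\qquad
 w_n=\Delta(y_{n-1})-\mathcal R_n(\bx,\bw),\qquad n\in\Zz.
\end{equation}
By \eqref{eq:defect}, any solution satisfies
$y_n-g(y_{n-1})=x_n-f(x_{n-1})$. So $\bx$ is a trajectory of $f$ if and
only if $\by$ is a trajectory of $g$.

\medskip
\noindent\textbf{Step 1: solving from either side.}
Put $|(v,w)|_*=\max\{|v|,4L|w|\}$. Let $\mathcal U$ be the set of pairs
of sequences $(\bv,\bw)$ with $\sup_n|(v_n,w_n)|_*\le4L\rho$. It is
complete in the supremum metric. In the \emph{forward problem}, $\bc$
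is a given trajectory of $f$ and $(\bx,\by)=(\bc,\bc+\bv)$. In the
\emph{reverse problem}, $\bc$ is a given trajectory of $g$ and
$(\bx,\by)=(\bc-\bv,\bc)$. In both cases $(\bx,\bw)$ is admissible for
$(\bv,\bw)\in\mathcal U$, by the choice of $\delta$. In both cases
\eqref{eq:system} is the fixed-point equation of
\[
 \mathcal T_{\bc}(\bv,\bw)_n=\bigl(\Sigma_n(\bx,\bw),\,
 \Delta(y_{n-1})-\mathcal R_n(\bx,\bw)\bigr).
\]

Take two sets of data for the same problem, and put
$e_n=|(v_n-v_n',w_n-w_n')|_*$ and $a_n=[\bc-\bc']_n+[\mathbf e]_n$.
Then $[\bx-\bx']_n,[\by-\by']_n\le a_n$. By Lemma~\ref{lem:green}, the
first components of $\mathcal T$ differ by at most
$\frac14[\mathbf e]_n+\varepsilon a_n$. The second components,
multiplied by $4L$, differ by at most
$\frac18[\mathbf e]_n+8L\varepsilon a_n$. Therefore
\begin{equation}
\label{eq:contraction}
 |\mathcal T_{\bc}(\bv,\bw)_n-\mathcal T_{\bc'}(\bv',\bw')_n|_*
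 \le\tfrac12[\mathbf e]_n+\tfrac14[\bc-\bc']_n .
\end{equation}
Also $|\mathcal T_{\bc}(0,0)_n|_*\le4L\|\Delta\|_\infty\le2L\rho$. Thus
$\mathcal T_{\bc}$ is a $\frac12$-contraction of $\mathcal U$ into
itself. Its fixed point has norm at most $M\|\Delta\|_\infty$.

\medskip
\noindent\textbf{Step 2: the inverse identities.}
For $x\in\Bb$, solve the forward problem with $c_n=f^n(x)$ and put
$H(x)=y_0$. For $y\in\Bb$, solve the reverse problem with $c_n=g^n(y)$
and put $K(y)=x_0$. A solution $(\bx,\by,\bw)$ of either problem also
solves the other, with the same $(\bv,\bw)\in\mathcal U$. By
uniqueness, $K\circ H=H\circ K=\Id$. The system is invariant under
shifts of the index, so $g\circ H=H\circ f$. Step~1 gives (S1).

\medskip
\noindent\textbf{Step 3: continuity.}
For two fixed points, \eqref{eq:contraction} reads
$e_n\le\frac12[\mathbf e]_n+\frac14[\bc-\bc']_n$. Iterating $l$ times,
\[
 |v_0-v_0'|\le\tfrac12\max_{|n|\le lN}|c_n-c_n'|+2^{1-l}M\|\Delta\|_\infty .
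\]
Letting $l\to\infty$ gives (S3). The maximum is at most
$(2R)^{lN}|c_0-c_0'|$. Optimizing over $l\ge0$ gives (S2) with
$\alpha=\log2/\log(2(2R)^N)$. In particular, $H$ and $K$ are
homeomorphisms.
\end{proof}

\section{Nonlinear splittings in Hilbert spaces}
\label{sec:hilbert}

When $Df$ is Lipschitz, a least-squares decomposition of $w$ in the
norms \eqref{eq:norms} below already depends on $x$ in a Lipschitz way.
For a general $f\in\DUC(\Hh)$ that decomposition is only known to be
uniformly continuous in $x$, and we argue differently. In this section
$c$ denotes absolute constants, which may change from line to line.

\subsection{Reversible chains}

Let $Z_0,\dots,Z_t$ be a stationary reversible Markov chain on a finite
set. Let $\omega$ be a Hilbert-valued function on the possible
transitions, with $\omega(z',z)=-\omega(z,z')$. Put
$\beta(z)=\Ee[\omega(Z_0,Z_1)\mid Z_0=z]$ and
\[
 I_s=\sum_{k<s}\omega(Z_k,Z_{k+1}),\qquad
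 F_s=\sum_{k<s}\bigl(\omega(Z_k,Z_{k+1})-\beta(Z_k)\bigr).
\]
Then $F$ is a martingale. Let $F^*$ be defined like $F$ from the
reversed path $Z_t,\dots,Z_0$, which has the same law. The next lemma
is the standard decomposition of \cite{LZ,NPSS}.

\begin{lem}
\label{lem:LZ}
For $0\le s\le t$,
\begin{equation}
\label{eq:LZ}
 2I_s=F_s-F^*_t+F^*_{t-s}+\beta(Z_0)-\beta(Z_s).
\end{equation}
If $|\omega|\le a$, then $|F_t^*|$ and $\max_{s\le t}|I_s|$ have $L^4$
norm at most $ca\sqrt t$.
\end{lem}

\begin{proof}
By antisymmetry,
$F^*_t-F^*_{t-s}=-\sum_{k<s}(\omega(Z_k,Z_{k+1})+\beta(Z_{k+1}))$,
which gives \eqref{eq:LZ}. The increments of $F$ are bounded by $2a$,
so $\Ee|F_s|^2\le4sa^2$. The inequality
\[
 |u+v|^4\le|u|^4+4|u|^2\langle u,v\rangle+8|u|^2|v|^2+3|v|^4
\]
then gives $\Ee|F_{s+1}|^4\le\Ee|F_s|^4+c(s+1)a^4$. Thus
$\Ee|F_t|^4\le ct^2a^4$. Apply Doob's maximal inequality to $F$ and
$F^*$, and use \eqref{eq:LZ}.
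\end{proof}

\subsection{Decomposition of a Lipschitz map}

\begin{lem}
\label{lem:decomposition}
Let $\mathcal Z$ be a convex subset of a Hilbert space, and let
$w:\mathcal Z\to\Hh$ be $1$-Lipschitz with $|w|\le1$. Let $\kappa\ge2$
and $C_0\ge1$. Suppose that Hilbert norms $\|\cdot\|_{i,z}$ on $\Hh$
are given for $i=1,2$ and $z\in\mathcal Z$, and that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|v|\le\|v\|_{i,z}\le\kappa|v|$;
\item $\|v\|_{i,z}\le2\|v\|_{i,z'}$ whenever $|z-z'|\le\kappa^2$;
\item for each $z$, every $v\in\Hh$ is a sum $v_1+v_2$ with
      $\|v_i\|_{i,z}\le C_0|v|$.
\end{enumerate}
Then $w=w_1+w_2$, where the maps $w_i:\mathcal Z\to\Hh$ satisfy
\[
 \|w_i(z)-w_i(z')\|_{i,z}\le cC_0|z-z'|
 \qquad\text{for }|z-z'|\le\kappa^2.
\]
The constant $c$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
Write $\nabla u(z,z')=u(z')-u(z)$. Fix $\epsilon\in(0,1]$ and a finite
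set $V\subset\mathcal Z$. Let $\mathcal E$ be the set of ordered pairs
$(z,z')\in V^2$ with $|z-z'|\le\epsilon$. For $u:V\to\Hh$ put
\[
 \Phi_u(z,z')=\|\nabla u(z,z')\|_{1,z}^2+\|\nabla(w-u)(z,z')\|_{2,z}^2 .
\]
Steps 1--4 show that, for an absolute constant $c_1$, some $u$ satisfies
\begin{equation}
\label{eq:finite}
 \Phi_u\le(c_1C_0\epsilon)^2\quad\text{on }\mathcal E.
\end{equation}

\medskip
\noindent\textbf{Step 1: reduction to a Markov chain.}
The set of $\phi\in\Rr^{\mathcal E}$ with $\phi\ge\Phi_u$ for some $u$
is convex. If \eqref{eq:finite} fails for all $u$, we can separate this
set from the open orthant $\{\phi<(c_1C_0\epsilon)^2\}$. This gives a
probability measure $\pi$ on $\mathcal E$ with
$\sum\pi\Phi_u\ge(c_1C_0\epsilon)^2$ for all $u$. Symmetrizing $\pi$
loses at most a factor $2$. It therefore suffices to find, for every
symmetric probability measure $\pi$ on $\mathcal E$, a map $u$ with
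\begin{equation}
\label{eq:average}
 \sum\pi\Phi_u\le cC_0^2\epsilon^2 .
\end{equation}

Let $Z_0,\dots,Z_t$ be the stationary reversible chain for which
$(Z_s,Z_{s+1})$ has law $\pi$. Points of $V$ with zero stationary mass
play no role. We take $t=\lceil\kappa^2/\epsilon^2\rceil$, so that
\[
 \kappa^2\le t\epsilon^2\le2\kappa^2,\qquad t\ge\kappa^2.
\]
Let $\Omega$ be the event $\max_s|Z_s-Z_0|>\kappa^2$.
Lemma~\ref{lem:LZ} with $\omega(z,z')=z'-z$ gives
$\Pp(\Omega)\le ct^2\epsilon^4\kappa^{-8}\le c\kappa^{-4}$. By the
Cauchy--Schwarz inequality, every random vector $Y$ satisfies
\begin{equation}
\label{eq:bad}
 \kappa^2\,\Ee\bigl[|Y|^2\mathbf 1_\Omega\bigr]\le c\,(\Ee|Y|^4)^{1/2}.
\end{equation}
Outside $\Omega$, the norms at $Z_s$ and $Z_0$ agree within a factor
$2$. So (a), (b), and \eqref{eq:bad} give
\begin{equation}
\label{eq:switch}
 \Ee\|Y\|_{i,Z_0}^2\le4\,\Ee\|Y\|_{i,Z_s}^2+c\,(\Ee|Y|^4)^{1/2},
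 \qquad 0\le s\le t.
\end{equation}

\medskip
\noindent\textbf{Step 2: sums along the path.}
Apply (c) to $\nabla w(z,z')$ for one orientation of each pair, and
extend by antisymmetry. By (b), we obtain antisymmetric functions
$\omega_1,\omega_2$ on $\mathcal E$ with
\[
 \omega_1+\omega_2=\nabla w,\qquad
 \|\omega_i(z,z')\|_{i,z}\le a:=2C_0\epsilon .
\]
Fix $i$ and omit it from the notation until Step~4. We claim that
\begin{equation}
\label{eq:It}
 \Ee\|I_t\|_{Z_0}^2\le cta^2 .
\end{equation}
Given $Z_0$, the norm $\|\cdot\|_{Z_0}$ is a fixed Hilbert norm.
Orthogonality of martingale increments and \eqref{eq:switch} give
\[
 \Ee\|F_t\|_{Z_0}^2\le\sum_{k<t}\Ee\|\omega(Z_k,Z_{k+1})\|_{Z_0}^2\le cta^2 .
\]
By reversibility, $\Ee\|F_t^*\|_{Z_t}^2\le cta^2$. Then
\eqref{eq:switch} and Lemma~\ref{lem:LZ} give
$\Ee\|F_t^*\|_{Z_0}^2\le cta^2$. Finally,
$\|\beta(Z_0)-\beta(Z_t)\|_{Z_0}\le2\kappa a\le2a\sqrt t$. Now
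\eqref{eq:It} follows from \eqref{eq:LZ} with $s=t$.

\medskip
\noindent\textbf{Step 3: approximation of $\omega$ by a gradient.}
Put $p_k(z)=\Ee[I_k\mid Z_0=z]$, so $p_0=0$. The martingale
\[
 X_s=\Ee[I_t\mid Z_0,\dots,Z_s]=I_s+p_{t-s}(Z_s)
\]
has increments $D_s=D_s(Z_s,Z_{s+1})$, where
\[
 D_s(z,z')=\omega(z,z')+p_{t-s-1}(z')-p_{t-s}(z).
\]
By orthogonality and \eqref{eq:It},
\begin{equation}
\label{eq:orth}
 \Ee\|p_t(Z_0)\|_{Z_0}^2+\sum_{s<t}\Ee\|D_s\|_{Z_0}^2\le cta^2 .
\end{equation}
We need this bound with $\|D_s\|_{Z_s}$ in place of $\|D_s\|_{Z_0}$.
Let $\tau$ be the first $s$ with $|Z_s-Z_0|>\kappa^2$, and put $\tau=t$
if there is none. For $s<\tau$ we have
$\|D_s\|_{Z_s}\le2\|D_s\|_{Z_0}$. For the remaining increments,
\[
 \Ee\sum_{\tau\le s<t}|D_s|^2=\Ee|I_t-X_\tau|^2\le\Ee|I_t-I_\tau|^2,
\]
because $X_\tau$ is the best $L^2$ approximation of $I_t$ by a function
of the path up to time $\tau$. The vector $I_t-I_\tau$ vanishes outside
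$\Omega$ and has norm at most $2\max_s|I_s|$. By \eqref{eq:bad} and
Lemma~\ref{lem:LZ}, $\kappa^2\Ee|I_t-I_\tau|^2\le cta^2$. Together with
(a) and \eqref{eq:orth}, this gives
\begin{equation}
\label{eq:Ds}
 \sum_{s<t}\sum_{(z,z')}\pi(z,z')\|D_s(z,z')\|_z^2
 =\sum_{s<t}\Ee\|D_s\|_{Z_s}^2\le cta^2 .
\end{equation}
Define $u=-t^{-1}\sum_{k<t}p_k$. Averaging the formula for $D_s$ over
$s$, we get
\[
 \nabla u(z,z')=\omega(z,z')-\frac1t\sum_{s<t}D_s(z,z')-\frac1tp_t(z).
\]
By convexity of the squared norm, \eqref{eq:orth}, and \eqref{eq:Ds},
\begin{equation}
\label{eq:ui}
 \sum_{(z,z')}\pi(z,z')\|\nabla u(z,z')\|_z^2\le ca^2 .
\end{equation}

\medskip
\noindent\textbf{Step 4: the remainder.}
Step~3 produces maps $u_1,u_2$ from $\omega_1,\omega_2$. Let
$\mathcal P$ be the transition operator of the chain. Since
$\omega_1+\omega_2=\nabla w$, the two functions $p_k$ add up to
$\mathcal P^kw-w$. Hence
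\[
 w-u_1=u_2+\bar w,\qquad \bar w=\frac1t\sum_{k<t}\mathcal P^kw .
\]
With the scalar product taken in $L^2$ of the stationary measure,
\[
 \sum\pi|\nabla\bar w|^2=2\langle\bar w-\mathcal P\bar w,\bar w\rangle
 =\frac2t\langle w-\mathcal P^tw,\bar w\rangle\le\frac4t
 \le\frac{4\epsilon^2}{\kappa^2}.
\]
By (a), $\sum\pi\|\nabla\bar w\|_{2,z}^2\le4\epsilon^2$. This and
\eqref{eq:ui} prove \eqref{eq:average} for $u=u_1$, and so
\eqref{eq:finite} holds.

\medskip
\noindent\textbf{Step 5: passage to the whole set.}
Fix $z_*\in\mathcal Z$. The maps $u:\mathcal Z\to\Hh$ with
$|u(z)|\le c_1C_0(|z-z_*|+1)$ form a compact set in the product of the
weak topologies. For $\epsilon\in(0,1]$ and $|z-z'|\le\kappa^2$,
consider the closed condition
\begin{equation}
\label{eq:closed}
 \max\bigl\{\|\nabla u(z,z')\|_{1,z},\|\nabla(w-u)(z,z')\|_{2,z}\bigr\}
 \le2c_1C_0(|z-z'|+\epsilon).
\end{equation}
Given finitely many of these conditions, take the smallest $\epsilon$
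among them. Divide each segment $[z,z']$, $[z_*,z]$, $[z_*,z']$ that
occurs into the least possible number of equal parts of length at most
$\epsilon$. Apply \eqref{eq:finite} to the set of all division points,
and subtract a constant so that $u(z_*)=0$. Summing along the segments
and using (a) and (b), we obtain the given conditions and the growth
bound at the points that occur in them. Put $u=0$ elsewhere.

By compactness, one map $u$ satisfies all conditions
\eqref{eq:closed}. Let $\epsilon\to0$, and take $w_1=u$, $w_2=w-u$.
\end{proof}

\subsection{Structural stability}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Fix $\mu\in(\lambda,1)$. Given $N$, define Hilbert norms by
\begin{equation}
\label{eq:norms}
 |v|_{1,x}^2=\sum_{j=0}^N\mu^{-2j}|Df^j(x)v|^2,\qquad
 |v|_{2,x}^2=\sum_{j=0}^N\mu^{-2j}|Df^{-j}(x)v|^2 .
\end{equation}
They lie between $|v|$ and $\kappa|v|$ for some $\kappa=\kappa(N)\ge2$.
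By uniform continuity there is $r_0>0$ such that
$|v|_{i,x}\le|v|_{i,x'}+|v|\le2|v|_{i,x'}$ when $|x-x'|\le r_0$. By
(GH1) and (GH3),
\[
 |P_xv|_{1,x},\ |Q_xv|_{2,x}\le C_0|v|,\qquad
 C_0=C^2(1-\lambda^2/\mu^2)^{-1/2}.
\]
This constant does not depend on $N$.

Put $\sigma=\kappa^2/r_0$ and
$\mathcal Z=\Hh\times B_1\subset\Hh\oplus\Hh$. At $z=(\sigma x,v)$ let
$w(z)=v$ and $\|\cdot\|_{i,z}=|\cdot|_{i,x}$.
Lemma~\ref{lem:decomposition} gives maps $w_1,w_2$. For $|v|\le\rho$
define
\begin{align*}
 \Pi^s(x,v)&=\rho\bigl(w_1(\sigma x,v/\rho)-w_1(\sigma x,0)\bigr),\\
 \Pi^u(x,v)&=\rho\bigl(w_2(\sigma x,v/\rho)-w_2(\sigma x,0)\bigr).
\end{align*}
Their sum is $v$, and both vanish at $v=0$. Since $B_1$ has diameter
$2\le\kappa^2$, the lemma gives \eqref{eq:NSs} and \eqref{eq:NSu} with
$C_1=cC_0$. By (a) and the convexity of $\mathcal Z$, the map $w_1$ is
$cC_0$-Lipschitz for the original norm. So $\Pi^s(\cdot,v)$ is
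$2cC_0\sigma\rho$-Lipschitz, and \eqref{eq:NSx} holds for small $\rho$.
Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\section{Lattice maps}
\label{sec:lattice}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We use Schur's bound: a matrix with entries
$|t_{ii'}|\le\phi(|i-i'|)$ has norm at most
$m\sum_{z\in\Zz^\nu}\phi(|z|)$ on every $\ell^p(\Lambda)$. Put
$A_n(x)=Df(f^n(x))$. Its entries are bounded by $R$ and vanish for
$|i-i'|>b$. Constants $c$ below may depend on $f$, but not on
$N$, $l$, $x$, or $i_0$.

\medskip
\noindent\textbf{Step 1: decaying columns.}
Fix $x$ and put $x_n=f^n(x)$. On $\ell^\infty(\Zz;\ell^p(\Lambda))$,
the operator $(\mathcal Lv)_n=v_n-A_{n-1}(x)v_{n-1}$ has the right
inverse
\[
 v_n=\sum_{j\le n}Df^{n-j}(x_j)P_{x_j}w_j-\sum_{j>n}Df^{n-j}(x_j)Q_{x_j}w_j,
\]
of norm at most $K_0=2C^2/(1-\lambda)$. For $i_0\in\Lambda$ let
$W(n,i)=e^{\sigma(|n|+|i-i_0|)}$. The matrix $W\mathcal LW^{-1}$
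differs from $\mathcal L$ in norm by at most
$m(2b+1)^\nu R(e^{\sigma(b+1)}-1)$. Fix $\sigma>0$ so that this is at
most $1/(2K_0)$. Then $W\mathcal LW^{-1}$ has a right inverse of norm
at most $2K_0$. Applying it to $\delta_{n0}e_{i_0}$ and dividing by
$W$, we obtain a sequence $\gamma=\gamma^{x,i_0}$ with
\[
 \gamma_n-A_{n-1}(x)\gamma_{n-1}=\delta_{n0}e_{i_0},\qquad
 |\gamma_n(i)|\le2K_0e^{-\sigma(|n|+|i-i_0|)} .
\]
For an integer $l\ge1$, let $\bar\gamma^{x,i_0}$ be obtained by setting
the coordinates with $|i-i_0|>l$ to zero. It solves the same equation
up to an error that is supported in $|i-i_0|\le l+b$ and has entries at
most $ce^{-\sigma l}$.

\medskip
\noindent\textbf{Step 2: a Lipschitz choice of each column.}
Fix $N$, $l$, and $i_0$. Let $\Theta(x)$ be the list of entries
$A_n(x)_{ii'}$ with $|n|\le N$, $|i'-i_0|\le l$, and $|i-i'|\le b$. It
lies in a cube whose dimension does not depend on $i_0$. Divide the
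cube into $J$ cells of supremum diameter at most $e^{-\sigma l}$. Let
$U_j$ be the nonempty preimages of the cells, and choose $x^j\in U_j$.
Choose $r_0>0$ so that $\|A_n(x)-A_n(x')\|\le e^{-\sigma l}$ for
$|n|\le N$ and $|x-x'|<r_0$. Put
\[
 \phi_j(x)=\max\{r_0-\dist(x,U_j),0\},\qquad
 \psi_j=\phi_j\Big/\sum_k\phi_k .
\]
The denominator is at least $r_0$. So each $\psi_j$ is
$(J+1)/r_0$-Lipschitz, and this bound does not depend on $i_0$. If
$\psi_j(x)>0$, then the entries of $\Theta(x)$ and $\Theta(x^j)$ differ
by at most $2e^{-\sigma l}$. Hence, for $-N<n\le N$, the sequence
\[
 \sum_j\psi_j(x)\,\bar\gamma_n^{x^j,i_0}
\]
solves the equation of Step~1 at the point $x$, again up to an error
supported in $|i-i_0|\le l+b$ with entries at most $ce^{-\sigma l}$.

\medskip
\noindent\textbf{Step 3: the splitting.}
Let $G_n(x)$ be the matrix whose column $i_0$ is this sum, for every
$i_0$. By Schur's bound, $x\mapsto G_0(x)$ is Lipschitz in the operator
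norm, and $\|G_n(x)\|\le C_2e^{-\sigma|n|}$ with $C_2$ independent of
$N$ and $l$. Moreover,
\[
 \|G_n(x)-A_{n-1}(x)G_{n-1}(x)-\delta_{n0}\Id\|\le c\,l^\nu e^{-\sigma l},
 \qquad -N<n\le N.
\]
Take $l$ large in terms of $N$. Iterating this relation forward and
backward gives, for $1\le j\le N$,
\[
 \|Df^j(x)G_0(x)-G_j(x)\|,\quad
 \|Df^{-j}(x)(\Id-G_0(x))+G_{-j}(x)\|\le e^{-\sigma N}.
\]
Thus $\Pi^s(x,w)=G_0(x)w$ and $\Pi^u(x,w)=w-G_0(x)w$ satisfy
Definition~\ref{def:NS}, with $C_1=C_2+1$, $\mu=e^{-\sigma}$, and
$\rho$ small. Apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{The converse in Hilbert spaces}
\label{sec:converse}

For $x,\xi\in\Hh$ write $x_n=f^n(x)$, $A_n=Df(x_n)$, and
$\xi_n=(Df^n(x)^*)^{-1}\xi$. Thus $A_{n-1}^*\xi_n=\xi_{n-1}$.

\subsection{Expansion of covectors}

\begin{lem}
\label{lem:expansion}
Let $f\in\DUC(\Hh)$ have Lipschitz shadowing or be absolutely
structurally stable. Then there is $N\ge1$ such that
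\begin{equation}
\label{eq:expansion}
 |\xi_N|^2+|\xi_{-N}|^2\ge4|\xi|^2\qquad\text{for all }x,\xi\in\Hh .
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be the constant in the assumed property. We first show that,
for all $x$, $\xi\neq0$, and $N\ge1$,
\begin{equation}
\label{eq:sum}
 \sum_{|n|<N}|\xi_n|\le2M(|\xi_N|+|\xi_{-N}|).
\end{equation}
Put $w_n=\xi_n/|\xi_n|$. It suffices to find, for small $\tau>0$,
vectors $v_{-N},\dots,v_N$ with
\begin{equation}
\label{eq:linearized}
 |v_n|\le2M,\qquad v_n=A_{n-1}v_{n-1}+w_n+o(1)\quad(-N<n\le N)
\end{equation}
as $\tau\to0$. Indeed, pairing with $\xi_n$ and summing gives
\[
 \sum_{-N<n\le N}|\xi_n|=\langle\xi_N,v_N\rangle-\langle\xi_{-N},v_{-N}\rangle+o(1).
\]

Assume Lipschitz shadowing. As in \cite{PT}, put $z_{-N}=0$,
$z_n=A_{n-1}z_{n-1}+w_n$, and $y_n=x_n+\tau z_n$ for $|n|\le N$. Extend
$(y_n)$ in both directions by exact trajectories. For small $\tau$ this
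is a $2\tau$-pseudotrajectory, so it lies within $2M\tau$ of a
trajectory $(x_n')$. Then $v_n=(y_n-x_n')/\tau$ satisfies
\eqref{eq:linearized}.

Assume absolute stability, and suppose first that $x_{-N},\dots,x_N$
are distinct. Using smooth bump functions with disjoint supports,
choose $\Delta_0$ with $\|\Delta_0\|_\infty\le1$, with bounded
Lipschitz derivative, and with $\Delta_0(x_{n-1})=w_n$ for
$-N<n\le N$. For small $\tau$, the map $f+\tau\Delta_0$ lies in
$\DUC(\Hh)$. Let $\Id+h$ be the corresponding conjugacy. Then
$v_n=h(x_n)/\tau$ satisfies \eqref{eq:linearized}.

Both sides of \eqref{eq:sum} are continuous in $x$. So it remains to
show that, for each $q\ge1$, the closed set of fixed points of $f^q$
has empty interior. If not, choose an interior point $x$ whose least
period $q'$ is maximal among interior points. All nearby points have
the same least period, so $Df^{q'}(x)=\Id$. Choose $\Delta_0$ equal to
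a unit vector $w$ at $x_{q'-1}$ and zero at the other points of the
orbit. The vectors $v_n=h(x_n)/\tau$ then satisfy
$v_0=v_{q'}=v_0+w+o(1)$, a contradiction. This proves \eqref{eq:sum}.

Let $a_N$ be the left side of \eqref{eq:sum}. Then $a_1=|\xi|$ and
$a_{N+1}-a_N=|\xi_N|+|\xi_{-N}|\ge a_N/(2M)$. Therefore
\[
 |\xi_N|+|\xi_{-N}|\ge\frac1{2M}\Bigl(1+\frac1{2M}\Bigr)^{N-1}|\xi|,
\]
and \eqref{eq:expansion} holds for large $N$.
\end{proof}

\subsection{Construction of the splitting}

The quadratic form below is of the kind used by Lewowicz
\cite{Lewowicz}. Step~2 is a version of the Potapov--Ginzburg transform
\cite{AI}.

\begin{lem}
\label{lem:splitting}
If $f\in\DUC(\Hh)$ satisfies \eqref{eq:expansion}, then $f$ is
generalized hyperbolic.
\end{lem}

\begin{proof}
\textbf{Step 1: an indefinite form.}
Define uniformly bounded self-adjoint operators $B_x$ by
\[
 \langle B_x\xi,\xi\rangle=\sum_{j=0}^{N-1}\bigl(|\xi_j|^2-|\xi_{j-N}|^2\bigr).
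\]
By \eqref{eq:expansion},
\[
 \langle B_{f(x)}\xi_1,\xi_1\rangle-\langle B_x\xi,\xi\rangle
 =|\xi_N|^2-2|\xi|^2+|\xi_{-N}|^2\ge2|\xi|^2 .
\]
Let $\Hh_x^+$ and $\Hh_x^-$ be the spectral subspaces of $B_x$ for
$[0,\infty)$ and $(-\infty,0)$. Superscripts $\pm$ denote the
orthogonal components in these subspaces. Put $\epsilon=(1+R^2)^{-1}$
and
\[
 T_x=(|B_x|+\epsilon)^{1/2},\qquad \widehat A_x=T_{f(x)}^{-1}Df(x)T_x .
\]
The operators $T_x^{\pm1}$ are uniformly bounded. The number
$|(T_x\xi)^+|^2-|(T_x\xi)^-|^2$ differs from
$\langle B_x\xi,\xi\rangle$ by at most $\epsilon|\xi|^2$. Put
$\chi=T_x\xi$ and $\zeta=T_{f(x)}\xi_1$, so that
$\chi=\widehat A_x^*\zeta$. We split $\chi$ at $x$ and $\zeta$ at
$f(x)$. Since $|\xi_1|\le R|\xi|$,
\[
 |\zeta^+|^2-|\zeta^-|^2-|\chi^+|^2+|\chi^-|^2\ge|\xi|^2
 \ge(1-\theta^2)(|\chi|^2+|\zeta|^2)
\]
for some $\theta\in(0,1)$ independent of $x$. Consequently, for all
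$\zeta\in\Hh$,
\begin{equation}
\label{eq:PG}
 |\chi^+|^2+|\zeta^-|^2\le\theta^2(|\zeta^+|^2+|\chi^-|^2),
 \qquad \chi=\widehat A_x^*\zeta.
\end{equation}

\medskip
\noindent\textbf{Step 2: a contraction inside the graph of $\widehat A_x$.}
By \eqref{eq:PG}, the rule $(\zeta^+,-\chi^-)\mapsto(\chi^+,-\zeta^-)$
defines a linear map of norm at most $\theta$ on a subspace of
$\Hh^+_{f(x)}\oplus\Hh^-_x$. Extend it to the closure of that subspace,
and by zero on the orthogonal complement. Its adjoint
\[
 S_x:\Hh_x^+\oplus\Hh_{f(x)}^-\longrightarrow\Hh_{f(x)}^+\oplus\Hh_x^-
\]
has norm at most $\theta$. If $(s',u)=S_x(s,u')$, then for all $\zeta$
\[
 \langle s',\zeta^+\rangle-\langle u,\chi^-\rangle
 =\langle s,\chi^+\rangle-\langle u',\zeta^-\rangle .
\]
This says that
$\langle s'+u',\zeta\rangle=\langle s+u,\widehat A_x^*\zeta\rangle$.
Hence $s'+u'=\widehat A_x(s+u)$.

\medskip
\noindent\textbf{Step 3: the subspaces.}
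Consider the equations
\begin{equation}
\label{eq:scatter}
 (s_{n+1},u_n)=S_{x_n}(s_n,u_{n+1}),\qquad
 s_n\in\Hh_{x_n}^+,\quad u_n\in\Hh_{x_n}^- .
\end{equation}
By Step~2, every solution gives a trajectory $s_n+u_n$ of the cocycle
$\widehat A$. Given $s_0$, the equations with $n\ge0$ are a contraction
problem in $\ell^2$ for the unknown $((s_{n+1},u_n))_{n\ge0}$. So they
have a unique square summable solution, which is linear in $s_0$. Let
$\widehat E^s_x$ be the space of the resulting vectors $s_0+u_0$.
Summing the squared norms in \eqref{eq:scatter} gives
\[
 |u_0|^2+(1-\theta^2)\sum_{n\ge1}(|s_n|^2+|u_n|^2)\le\theta^2|s_0|^2 .
\]
Thus $\widehat E^s_x$ is the graph of an operator $\Hh_x^+\to\Hh_x^-$
of norm at most $\theta$. Deleting the first term of a solution shows
that $\widehat A_x\widehat E_x^s\subseteq\widehat E^s_{f(x)}$.

For a trajectory $(v_n)$ starting in $\widehat E_x^s$, the tails
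$t_n=\sum_{k\ge n}|v_k|^2$ therefore satisfy
\[
 t_n\le(1-\theta^2)^{-1}|v_n|^2=(1-\theta^2)^{-1}(t_n-t_{n+1}).
\]
So $t_{n+1}\le\theta^2t_n$, and
$|v_n|\le(1-\theta^2)^{-1/2}\theta^n|v_0|$.

In the same way, the equations with $n<0$ and a given $u_0$ define a
space $\widehat E_x^u$. It is the graph of an operator
$\Hh_x^-\to\Hh_x^+$ of norm at most $\theta$, and it satisfies the
backward inclusion and the backward estimate. Since $\theta<1$, the two
graphs are complementary, with projections bounded in terms of
$\theta$. The spaces $E_x^s=T_x\widehat E_x^s$ and
$E_x^u=T_x\widehat E_x^u$ satisfy (GH1)--(GH3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:hilbert} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is immediate. The implication
(i)$\Rightarrow$(iv) is \cite[Theorem~11]{T1}. By
Lemmas~\ref{lem:expansion} and~\ref{lem:splitting}, each of (iii) and
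(iv) implies (i).
\end{proof}

\section{An example in a uniformly convex space}
\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Direct sums carry the $\ell^2$ norm. Put
$X=\ell^{4/3}\oplus\ell^4\oplus\Rr$ and $\Bb=\ell^2(\Zz;X\oplus\Rr)$.
The space $\Bb$ is uniformly convex.

\medskip
\noindent\textbf{Step 1: a function with derivative bounded away from zero.}
For $a=(y,z,t)\in X$ put
\begin{align*}
 \psi(y,z)&=\max\bigl\{1-(|y|^{4/3}-1)^2-|z|^4,\,0\bigr\}^2,\\
 F(a)&=t+\psi(y,z)\bigl(\langle y,z\rangle-\tanh t\bigr).
\end{align*}
The functions $|y|^{4/3}$ and $|z|^4$ have uniformly continuous
derivatives on bounded sets, and $\psi$ has bounded support. So $DF$ is
bounded and uniformly continuous.

We claim that $\inf\|DF\|>0$. Suppose that
$\partial_tF=1-\psi/\cosh^2t$ tends to zero along a sequence. Then
$\psi\to1$ and $t\to0$, so $|y|\to1$ and $z\to0$. Hence
\[
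 \partial_zF=\psi\,y+(\langle y,z\rangle-\tanh t)\,\partial_z\psi
\]
has norm tending to $1$. This proves the claim. We can therefore choose
uniformly bounded vectors $s(a)\in X$ with $DF(a)s(a)=1$. Note also
that, for $|y|=1$,
\begin{equation}
\label{eq:DF}
 F(y,0,0)=0,\qquad DF(y,0,0)(y',z',t')=\langle y,z'\rangle .
\end{equation}

\medskip
\noindent\textbf{Step 2: the diffeomorphism.}
For $x=((a_j,u_j))_{j\in\Zz}$ define
\[
 f(x)_{j+1}=
 \begin{cases}
 (2a_j,\ u_j/2),&j<0,\\
 (a_0/2,\ 2u_0+2F(a_0)),&j=0,\\
 (a_j/2,\ 2u_j),&j>0.
 \end{cases}
\]
This is a shear followed by a weighted shift, so $f\in\DUC(\Bb)$. Put
$s_j=s(2^{|j|}a_j)$, and split the $j$th copy of $X\oplus\Rr$ as follows:
\[
 \begin{array}{lll}
 j\le0:& E^s_j=\Rr\,(-4^js_j,1),& E^u_j=X\oplus0,\\[1mm]
 j\ge1:& E^s_j=X\oplus0,& E^u_j=\Rr\,(4^{-j}s_j,1).
 \end{array}
\]
The projections are uniformly bounded, and $s_{j+1}$ at $f(x)$ equals
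$s_j$ at $x$. For $j<0$, the derivative sends the generator of $E^s_j$
to half the next generator. At $j=0$ it sends $(-s_0,1)$ to
$(-s_0/2,0)\in E^s_1$, which is halved at every later step. For
$j\ge2$, the inverse derivative sends the generator of $E^u_j$ to half
the preceding generator. It sends $(s_1/4,1)$ to $(s_1/2,0)\in E^u_0$,
which is halved at every earlier step. The $\ell^2$ sums of these
spaces thus satisfy (GH1)--(GH3) with $\lambda=1/2$.

\medskip
\noindent\textbf{Step 3: fixed points.}
The fixed points of $f$ are the sequences $((2^{-|j|}a,0))_j$ with
$F(a)=0$. Let $e$ be the unit vector in the coordinate $u_1$. The map
$g=f-2de$ is obtained by replacing $F$ with $F-d$, so its fixed points
are the sequences of the same form with $F(a)=d$.

Suppose that $g\circ(\Id+h)=(\Id+h)\circ f$, that
$\|h\|_\infty\le Md$, and that $h$ is $d_f$-Lipschitz. For $|y|=1$, let
$x(y)$ be the fixed point of $f$ with $a=(y,0,0)$. Let $v(y)\in X$ be
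the $a_0$ component of $h(x(y))$, and let $\zeta(y)\in\ell^4$ be the
middle component of $v(y)$. On fixed points $d_f$ equals the norm
distance, so $\zeta$ is Lipschitz. Since $\Id+h$ maps fixed points to
fixed points, $F((y,0,0)+v(y))=d$. By \eqref{eq:DF} and the uniform
continuity of $DF$, for $d$ small in terms of $M$ we get
\[
 \langle y,\zeta(y)\rangle\ge d/2\qquad\text{whenever }|y|=1.
\]

We finish with an averaging argument on the cube, in the manner of
Enflo \cite{Enflo}. Take $y=n^{-3/4}(\epsilon_1,\dots,\epsilon_n,0,\dots)$
with independent uniform signs. Changing one sign moves $y$ by
$2n^{-3/4}$, so $\Ee[\epsilon_i\zeta_i(y)]\le\Lip(\zeta)n^{-3/4}$.
Therefore
\[
 d/2\le\Ee\langle y,\zeta(y)\rangle
 =n^{-3/4}\sum_{i=1}^n\Ee[\epsilon_i\zeta_i(y)]\le\Lip(\zeta)\,n^{-1/2},
\]
which is false for large $n$.
\end{proof}

\end{document}
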